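# A short proof that online cardinality constrained scheduling is constant competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive online and must be assigned to $m$ identical machines, at most $k$ jobs per machine, so as to minimize the makespan. Epstein, Lassota, Levin, Maack and Rohwedder proved that this problem has a 120-competitive algorithm. We give a greedy rule, defined by one inequality, and a one-page proof that it is 8-competitive. In an independent final section we give a short proof of their theorem on ordinal algorithms, with the rate improved from $81/41$ to $5/3$.

## 1. Introduction

There are $m$ identical machines, each with $k$ slots, and at most $mk$ jobs with nonnegative sizes. A schedule is *feasible* if every machine gets at most $k$ jobs. The *load* of a machine is the total size of its jobs, and the *makespan* is the largest load. Let $\mathrm{OPT}$ be the least makespan of a feasible schedule.

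An online algorithm knows $m$ and $k$. It sees the jobs one at a time and must place each job irrevocably, knowing neither the number nor the sizes of later jobs. It is *$c$-competitive* if its schedule is always feasible and has makespan at most $c\cdot\mathrm{OPT}$.

**Previous results.** Let $A$ be the total size of the jobs divided by $m$, and let $P$ be the largest size. Both are lower bounds on $\mathrm{OPT}$. Without the cardinality constraint, Graham's list scheduling [1] has makespan at most $A+P$.

With the constraint, the obvious rules fail. Balancing the loads can leave all remaining slots on one machine, and balancing the numbers of jobs can put all large jobs on one machine. The main theorem of Epstein, Lassota, Levin, Maack and Rohwedder [2] (see also the journal paper [3]) is that a deterministic 120-competitive algorithm nevertheless exists. They also show that no deterministic algorithm has a ratio below 2 for all $m$ and $k$. I know of no better upper bound and no simpler proof of a constant bound.

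**What is new.** We prove their theorem, in the same model and for all $m$ and $k$, with a simpler algorithm, a simpler analysis and a smaller constant.

> **Theorem 1.** There is a deterministic online algorithm whose schedule is always feasible and has makespan at most $4(A+P)\le 8\,\mathrm{OPT}$.

The proof in [2] rounds the sizes and sorts them into $\Theta(\log k)$ changing groups. It maintains two rows of slots per group, together with rows for small jobs and a reserve of empty rows. A double induction repairs this structure, case by case, as rows fill. Small values of $k$ and increases of $P$ are treated separately.

Our proof uses no rounding, groups or reservations. It follows one number per machine, the *tolerance*, which measures how large a job the machine will accept. Receiving a job at worst halves the tolerance, while refusing $3m/4$ jobs at least quadruples it. A machine that falls behind therefore becomes tolerant enough before its slots are needed.

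One idea is retained from [2]: the size below which a job is negligible should rise as the slots run out. Comparing a machine's load with a multiple of the average load is a standard device; see, for example, [6]. The proofs below use no outside results.

## 2. The algorithm

From now until the end of Section 3, $A$ and $P$ refer to the jobs that have arrived so far. They start at 0 and are updated when a job arrives, before it is placed.

Consider a machine with load $L$ and $r$ *free slots*, where $r$ is $k$ minus its number of jobs. It **accepts** an arriving job of size $p$ if

$$
L+2p\;\le\;4A+(2+6\cdot 2^{-r})\,P, \tag{1}
$$

and otherwise it **refuses** the job.

> **Algorithm.** Among the machines that accept the job, give it to one with the most free slots.

Many machines may accept a job, but only one *receives* it. The rule does not explicitly exclude full machines. Lemma 4 shows that it never chooses one.

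## 3. Proof of Theorem 1

**Lemma 2.** *A machine that refuses a job has $L>4A$. Hence more than $3m/4$ machines accept each job.*

*Proof.* If $L\le 4A$, then (1) holds because $p\le P$. The loads sum to at most $mA$, so fewer than $m/4$ of them exceed $4A$. ∎

In particular, the algorithm is well defined. Define the **tolerance** of a machine by

$$
\theta\;=\;1+3\cdot 2^{-r}-\frac{\max\{L-4A,\,0\}}{2P}. \tag{2}
$$

While $P=0$, all loads are 0 and we read the fraction as 0.

A machine accepts a job of size $p$ exactly when $p\le\theta P$. Indeed, if $L>4A$, this inequality is a rearrangement of (1), and if $L\le4A$, both inequalities hold. Also, *the arrival of a job never lowers $\theta$*, since $A$ and $P$ only grow.

**Lemma 3.** *The following hold for every machine.*

*(a) Receiving a job leaves it with at least half of its tolerance.*

*(b) At all times, $\theta\ge 2^{1-r}$.*

*(c) The arrival of a job that it refuses multiplies its tolerance by at least $e^{2/m}$.*

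*Proof.* (a) A received job has $p\le\theta P$, so placing it raises the fraction in (2) by at most $\theta/2$. It also changes $r$ to $r-1$. The new tolerance is therefore at least

$$
\theta/2+3\cdot2^{-r}. \tag{3}
$$

(b) The bound holds initially, and arrivals preserve it. If $\theta\ge2^{1-r}$, then (3) is at least $4\cdot 2^{-r}=2^{1-(r-1)}$, so receiving a job preserves it too.

(c) Let $\theta_0$ be the tolerance before the arrival, and let $\theta,A,P$ be the values after it. By Lemma 2, $L>4A$. So the arrival lowered the numerator in (2) by exactly $4p/m$, and it did not lower the denominator. Since the job is refused, $p>\theta P$, and hence

$$
\theta-\theta_0\;\ge\;\frac{2p}{mP}\;>\;\frac{2\theta}{m}.
$$

Thus $\theta_0\le(1-2/m)\,\theta\le e^{-2/m}\,\theta$. ∎

**Lemma 4.** *No machine receives more than $k$ jobs.*

*Proof.* Number the jobs in order of arrival. The *depth* of a job is the number of free slots on its machine just before the job is placed. Each machine thus receives jobs of depths $k,k-1,\dots$, in this order.

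Suppose that some job has depth 0. For $0\le d\le k$, let $j_d$ be the first job of depth $d$, so that $j_k<\dots<j_1<j_0$. For $1\le d\le k$, let *phase $d$* consist of the jobs $j$ with $j_d\le j<j_{d-1}$. The phases occur in the order $k,k-1,\dots,1$.

*Phase $d$ contains more than $3m/4$ jobs of depth $d$.* To see this, note that by the greedy choice, every machine that accepts $j_{d-1}$ has at most $d-1$ free slots at that time. Each such machine has already received a job of depth $d$, necessarily in phase $d$. By Lemma 2, there are more than $3m/4$ such machines.

Fewer than $mk$ jobs precede $j_0$, so some machine $M$ still has a free slot when $j_0$ arrives. We show that $M$ accepts $j_0$. This is a contradiction, because the algorithm would prefer $M$ to a full machine.

Let $s\in\{1,\dots,k\}$ be the smallest index such that $M$ has at most $s$ free slots at the end of phase $s$. It exists because the index $k$ qualifies. Follow the tolerance of $M$ from the end of phase $s$ to the arrival of $j_0$.

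- It starts at $2^{1-s}$ or more, by Lemma 3(b).
- Since $M$ keeps a free slot, it receives at most $s-1$ jobs in this period. By Lemma 3(a), each at worst halves the tolerance.
- Throughout each of the $s-1$ phases $d<s$, machine $M$ has more than $d$ free slots, by the choice of $s$. So $M$ refuses every job of depth $d$ in that phase; otherwise the algorithm would have preferred $M$ to the machine it chose. By Lemma 3(c), these refusals contribute a factor of at least $(e^{2/m})^{3m/4}=e^{3/2}>4$ per phase.

Nothing else lowers the tolerance. When $j_0$ arrives, $M$ therefore has

$$
\theta\;\ge\;2^{1-s}\cdot2^{-(s-1)}\cdot4^{\,s-1}\;=\;1 .
$$

The size of $j_0$ is at most $P\le\theta P$, so $M$ accepts it. ∎

By Lemma 4, the schedule is feasible and $r\ge0$ always holds. Substituting Lemma 3(b) into (2) gives, for every machine at all times,

$$
L\;\le\;4A+2(1+2^{-r})P\;\le\;4A+4P\;\le\;8\,\mathrm{OPT}.
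$$

This proves Theorem 1. ∎

## 4. The ordinal model

This section is independent of the previous two. An *ordinal* algorithm knows only that the sizes satisfy $p_1\ge p_2\ge\cdots$, and must assign the jobs without seeing the sizes. It has *rate* at most $c$ if its schedule is always feasible with makespan at most $c\cdot\mathrm{OPT}$.

Without the cardinality constraint, Liu, Sidney and van Vliet [5] achieve rate at most $5/3$. With the constraint, [2] achieves $81/41$, using $\Theta(\log m)$ phases and a long case analysis. The same authors treat the ordinal problem in the journal paper [4]; the constant and proof compared here are those of [2].

> **Theorem 5.** For all $m$ and $k$, cardinality constrained scheduling has an ordinal algorithm of rate at most $5/3$.

As in [5], we serve the second half of the machines twice as often as the first half. The new step is to fill the leftover slots with consecutive blocks of the smallest jobs. Bounding $\mathrm{OPT}$ through the machines that hold the largest jobs is an idea from [2].

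**Algorithm.** Add jobs of size 0 until there are $mk$ jobs. This does not change $\mathrm{OPT}$. Put

$$
h=\lfloor m/2\rfloor,\qquad w=2m-h\ge 3m/2,\qquad b=\lfloor (k-1)/2\rfloor .
$$

Assign the first $mk-hb$ jobs by repeating the following sequence of $w$ machines:

$$
1,\,2,\,\dots,\,m,\;m,\,m-1,\,\dots,\,h+1 .
$$

Split the remaining jobs into $h$ consecutive *blocks* of $b$ jobs. Machine 1 gets the last block, machine 2 gets the block before it, and so on.

*Proof of Theorem 5.* If $k=2b+1$, then $mk-hb=bw+m$. If $k=2b+2$, then $mk-hb=(b+1)w+h$. In both cases, the repeated sequence gives $k-b$ jobs to each machine $i\le h$ and $k$ jobs to every other machine. So the schedule is feasible. Let $S\le m\cdot\mathrm{OPT}$ be the total size of the jobs.

**Machines $i\le h$.** Machine $i$ gets job $i$, its block, and jobs of the form $i+tw$ with $t\ge1$. Job $i+tw$ is no larger than the average of the $w$ consecutive jobs ending with it. These windows are disjoint, so the jobs of this form have total size at most $S/w\le\frac23\mathrm{OPT}$.

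It remains to show that job $i$ and the block have total size at most $\mathrm{OPT}$. This is clear if $b=0$. Otherwise, let $y=p_{mk-ib+1}$ be the largest size in the block. In an optimal schedule, choose $i$ machines that together hold jobs $1,\dots,i$. Every machine holds exactly $k$ jobs, so these machines hold $i(k-1)\ge2ib$ other jobs. At least $ib$ of those are not among the last $ib$ jobs, and so have size at least $y$. Hence $i\cdot\mathrm{OPT}\ge ip_i+iby$, that is, $p_i+by\le\mathrm{OPT}$.

**Machines $i>h$.** Machine $i$ gets jobs of the forms $i+tw$ and $i'+tw$ with $t\ge0$, where $i'=2m+1-i>m$. Let $N(x)$ count its jobs among $1,\dots,x$, and put

$$
D(x)=N(x)-\frac{4x}{3m},\qquad u=\frac{4i}{3m}\in\Big(\frac23,\frac43\Big].
$$

We have $D(0)=0$, and $D$ can increase only at a job of machine $i$. At these jobs $N(i+tw)=2t+1$ and $N(i'+tw)=2t+2$, so $w\ge3m/2$ gives

$$
D(i+tw)\le1-u,\qquad D(i'+tw)\le u-\tfrac23 .
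$$

If $u\le1$, it follows that $D(x)\le\frac13$ for all $x$. If $u>1$, then $D(x)\le0$ for $x\le m$, and $D(x)\le\frac23$ for all $x$. Set $p_{mk+1}=0$. By summation by parts, the load of machine $i$ is

$$
\frac{4S}{3m}+\sum_{x=1}^{mk}D(x)\,(p_x-p_{x+1})
\;\le\;\frac43\,\mathrm{OPT}+\frac13\max\{p_1,\,2p_{m+1}\}.
$$

Finally, $p_1\le\mathrm{OPT}$ and $2p_{m+1}\le\mathrm{OPT}$. The latter holds because two of the first $m+1$ jobs must share a machine if $k\ge2$, while $p_{m+1}=0$ if $k=1$. So the load is at most $\frac53\mathrm{OPT}$. ∎

## References

[1] R. L. Graham. Bounds for certain multiprocessing anomalies. *Bell System Technical Journal* 45 (1966), 1563–1581.

[2] L. Epstein, A. Lassota, A. Levin, M. Maack and L. Rohwedder. Cardinality constrained scheduling in online models. *STACS 2022*, LIPIcs 219, 28:1–28:15. Full version: arXiv:2201.05113.

[3] L. Epstein, A. Lassota, A. Levin, M. Maack and L. Rohwedder. Online cardinality constrained scheduling. *Operations Research Letters* 51(5) (2023), 533–539.

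[4] L. Epstein, A. Lassota, A. Levin, M. Maack and L. Rohwedder. Makespan minimization for ordinal cardinality constrained scheduling. *Discrete Applied Mathematics* 387, 234–250.

[5] W.-P. Liu, J. B. Sidney and A. van Vliet. Ordinal algorithms for parallel machine scheduling. *Operations Research Letters* 18 (1996), 223–232.

[6] D. R. Karger, S. J. Phillips and E. Torng. A better algorithm for an ancient scheduling problem. *Journal of Algorithms* 20 (1996), 400–430.
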